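\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Buying Information for Min Sum Set Cover in Polynomial Time:\\ A Tight Deterministic Ratio and a Better Randomized One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner searching for a good action may be able to pay for signals about where to look, without knowing how useful they will be. Ma and Tzamos formalized this as buying information for Min Sum Set Cover and gave an $8$-competitive polynomial-time learner. We give a deterministic $5$-competitive learner and prove that $5$ is optimal among deterministic polynomial-time learners unless $\mathrm{P}=\mathrm{NP}$. We then show that randomization breaks this barrier. A learner that simulates several greedy searches and follows a random one of them is $4.74$-competitive. Finally, the ratio $4$ of ordinary Min Sum Set Cover is out of reach even with randomization: no polynomial-time learner is $4.28$-competitive unless $\mathrm{NP}=\mathrm{RP}$.
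\end{abstract}

\section{Introduction}

\subsection{Min Sum Set Cover with Costly Information}

Min Sum Set Cover (MSSC) is a basic model of search under uncertainty. A scenario, drawn from a known distribution, marks some of $n$ boxes as good. A learner queries boxes at unit cost until it finds a good one. The greedy order is a $4$-approximation, and every smaller constant ratio is NP-hard to achieve \cite{BBHST,FLT}.

Ma and Tzamos \cite{MT} gave the learner a second kind of move. Between queries, it may buy the next signal from a sequence of signaling schemes and update its distribution. The learner does not know the schemes, but it competes with a prophet who does. When all purchases must precede all actions, Ma and Tzamos found the optimal deterministic and randomized ratios, $2$ and $e/(e-1)$. For MSSC, where purchases and actions interleave, they obtained an $8$-competitive polynomial-time learner and an information-theoretic lower bound of $2$ for deterministic learners. We know of no later improvement. The best polynomial-time ratio was therefore known to lie between $4$ and $8$, and it is natural to ask whether ignorance of the schemes costs anything beyond the factor $4$ that computation already costs.

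\subsection{Our Contribution and Techniques}

We show that it does, and for deterministic learners we find the exact answer.

\begin{theorem}[Informal Version of Theorems~\ref{th:det} and~\ref{th:detlb}]
There is a deterministic polynomial-time $5$-competitive learner for buying information for MSSC. Unless $\mathrm{P}=\mathrm{NP}$, no such learner has a smaller ratio.
\end{theorem}

Like the learner of \cite{MT}, ours queries greedily and spends on signals at a fixed rate. It spends one unit for every four queries, where theirs spends one unit per query. The main new ingredient is an analysis that separates the two parts of the prophet's cost. Suppose the prophet spends $Q^*$ on queries and $I^*$ on signals in expectation. We show that a learner spending $\lambda$ per query makes at most $4Q^*+I^*/\lambda$ queries in expectation, so buying slowly does not worsen the coefficient of $Q^*$. The $4$ arises as a product of two factors of $2$, as in the histogram proof of Feige, Lov\'asz and Tetali \cite{FLT}. Our proof uses a potential function, which lets it handle branching feedback and several searches at once.

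\begin{theorem}[Informal Version of Theorems~\ref{th:rand} and~\ref{th:randlb}]
There is a randomized polynomial-time $4.74$-competitive learner for buying information for MSSC. Unless $\mathrm{NP}=\mathrm{RP}$, no such learner is $4.28$-competitive.
\end{theorem}

The randomized learner simulates a constant number of greedy searches on the same signals and executes one of them. The searches are ranked by their probability of having failed so far. Each advances at a speed determined by its gap to the search just ahead of it. The ranks play the role of the random threshold in randomized ski rental \cite{KMMO} and in the super-martingale stopping algorithm of \cite{MT}. We do not determine the exact randomized ratio.

Our deterministic lower bound builds on the adversary of \cite{MT}, whose signals repeat what the learner has already found out. We turn it into a reduction that extracts roughly a $(c-1)$-approximation for MSSC from a $c$-competitive learner. Our randomized lower bound reveals the scenario at a random time with a power-law tail. Both bounds use weighted copies of Feige's hard coverage instances \cite{Feige}, a construction due to \cite{FLT}, although the randomized bound needs different weights. Kapralov, Post and Vondr\'ak \cite{KPV} earlier combined Feige's instances with online uncertainty, for welfare maximization.

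\subsection{Organization of the Paper}

Section~\ref{sec:model} defines the model. Section~\ref{sec:upper} states our main lemma and derives both learners from it. Section~\ref{sec:lower} contains the lower bounds. The longer proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\section{Min Sum Set Cover with Feedback}\label{sec:model}

\subsection{Feedback Signals}

An MSSC instance consists of $n$ boxes, an explicitly listed set of scenarios $\mathcal S\subseteq\{0,1\}^n\setminus\{0\}$, and a distribution $\D$ on $\mathcal S$. Box $i$ is \emph{good} for $s$, or \emph{covers} $s$, if $s_i=1$. We use the feedback model of \cite{MT}.

\begin{definition}[Feedback]
Feedback is a sequence $\F=(f_1,f_2,\dots)$ of functions on $\mathcal S$. The signals $f_1(s),f_2(s),\dots$ must be bought in order. The price of each signal is nonnegative, is determined by the preceding signals, and is announced before the purchase. Each signal comes with the \emph{posterior}, which is $\D$ conditioned on the signals so far.
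\end{definition}

We assume that a finite budget buys finitely many signals. A finite sequence can be padded with constant signals of price $1$. Prices are integers in \cite{MT}. Our upper bounds do not need this, and our lower bounds use only the price $1$.

\subsection{Problem Formulation}

\begin{definition}[Buying Information for MSSC]
A hidden scenario $s\sim\D$ is drawn. At each step the learner either buys the next signal or pays $1$ to query a box. The process ends when a good box is queried. The cost of the learner is its expected total payment.
\end{definition}

Let $\opt$ be the least cost of a \emph{prophet}, a learner who knows $\F$ and the prices but not $s$. A learner is \emph{$c$-competitive} if its cost is at most $c\cdot\opt$ on every instance. For a randomized learner, the instance is fixed before its coins are tossed. A learner is \emph{polynomial-time} if each of its steps takes time polynomial in the size of the MSSC instance and the history so far. For randomized learners we allow expected polynomial time.

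\section{Competitive Learners for Buying Information}\label{sec:upper}

\subsection{Greedy Ensembles}

Both of our learners are based on the following process, which sees signals but never sees the outcome of a query.

\begin{definition}[Greedy Ensemble]
A greedy ensemble with $N$ copies and rate $\lambda>0$ keeps one list of boxes for each copy. The lists are initially empty. Round $u=1,2,\dots$ has three steps.
\begin{enumerate}
\item Buy signals for as long as the total price paid stays at most $\lambda u$.
\item Compute the \emph{residual} of each copy, the posterior probability that its list contains no good box. Sort the residuals as $y_{u,1}\le\dots\le y_{u,N}$, breaking ties by index, and put $y_{u,0}=0$. The position of a copy in this order is its \emph{rank}.
\item Select at most one rank $j$ with $y_{u,j}>0$. The choice may depend on the signals so far and on coins independent of $s$. The copy of rank $j$ adds a \emph{greedy box} to its list. This is a box maximizing the posterior probability that it is good and no box already in the list is good.
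\end{enumerate}
Let $\chi_{u,j}$ be the indicator that rank $j$ is selected in round $u$.
\end{definition}

A learner \emph{follows} copy $i$ if it runs the ensemble, queries each box added to list $i$, and stops at the first good one.

Let $\G_u$ be the $\sigma$-field generated by the signals bought through round $u$ and the coins of earlier rounds. The lists at the start of round $u$ are $\G_u$-measurable, and the law of $s$ given $\G_u$ is the posterior. So the residual $Y_{u,i}$ of copy $i$ is the conditional probability that a learner following it reaches round $u$. A learner that stops in round $u$ has paid at most $\lambda u$ for signals. The cost of following copy $i$ is therefore at most
\begin{equation}\label{eq:follow}
\E\sum_{u\ge1}Y_{u,i}\bigl(\lambda+\mathbf 1\{\text{copy $i$ is selected in round $u$}\}\bigr).
\end{equation}

Fix a prophet of finite cost. We may assume that it is deterministic and never repeats a query. Let $K$ be the number of its queries and $\beta$ its total payment for signals. Write
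\[
Q^*=\E K,\qquad I^*=\E\beta,\qquad z_u=\Pr(\beta>\lambda u\mid\G_u).
\]
Then
\begin{equation}\label{eq:z}
\E\sum_{u\ge1}z_u=\sum_{u\ge1}\Pr(\beta>\lambda u)\le I^*/\lambda .
\end{equation}

Our main lemma bounds the query cost of an ensemble under any selection rule. Define
\[
\psi(y,z)=\max\bigl\{0,\min\{y,\,2z-y\}\bigr\}.
\]

\begin{lemma}\label{lm:main}
For every greedy ensemble and all weights $\omega_1\ge\dots\ge\omega_N\ge0$,
\[
\E\sum_{u,j}\chi_{u,j}\,\omega_j\,y_{u,j}\;\le\;4Q^*\sum_{j}\omega_j+\E\sum_{u,j}\chi_{u,j}\,\omega_j\,\psi(y_{u,j},z_u).
\]
\end{lemma}

The proof is in Appendix~\ref{app:upper}. It gives each rank a pointer into the prophet's sequence of queries. Advancing the pointers is charged to $Q^*$ and builds up a potential that pays for greedy queries. The potential can fall short only when the prophet's next query needs signals that the ensemble has not yet bought, and $\psi$ bounds the shortfall.

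\subsection{A Tight Deterministic Learner}

\begin{theorem}\label{th:det}
Algorithm~\ref{alg:det} runs in polynomial time and has cost at most $(1+\lambda)(4Q^*+I^*/\lambda)$. With $\lambda=1/4$ it is $5$-competitive.
\end{theorem}

\begin{algo}[\textsc{SlowBuying}]\label{alg:det}
For $u=1,2,\dots$, first buy signals for as long as the total price paid stays at most $\lambda u$. Then query the box most likely to be good, given the signals and the failed queries. Stop if it is good.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{th:det}]
The algorithm ends within $n$ rounds. It follows the ensemble with $N=1$ in which the copy is selected whenever its residual is positive. By \eqref{eq:follow}, its cost is at most $(1+\lambda)\E\sum_u y_{u,1}$. Since $\psi(y,z)\le z$, Lemma~\ref{lm:main} and \eqref{eq:z} give $\E\sum_u y_{u,1}\le4Q^*+I^*/\lambda$. For $\lambda=1/4$ the cost is at most $5(Q^*+I^*)$, and this holds for every prophet.
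\end{proof}

\subsection{A Better Randomized Learner}

\begin{theorem}\label{th:rand}
For every fixed $N$, Algorithm~\ref{alg:rand} runs in polynomial time and has competitive ratio at most
\[
(4+2\sqrt2)\ln2+\frac{4\ln2}{N}.
\]
For $N=500$ this is less than $4.74$.
\end{theorem}

\begin{algo}[\textsc{RandomCopy}]\label{alg:rand}
Set
\[
L=\bigl\lceil(2+\sqrt2)N\bigr\rceil+1,\qquad \lambda=\frac1{NL},\qquad \kappa_j=L-(N-j+1)\quad(1\le j\le N).
\]
Run the ensemble with $N$ copies and rate $\lambda$ that, in round $u$, selects rank $j$ with probability
\[
\lambda\kappa_j\,\frac{y_{u,j}-y_{u,j-1}}{y_{u,j}},
\]
and selects no rank with the remaining probability. The fraction is read as $0$ when $y_{u,j}=0$. Follow one copy, chosen uniformly at the start and independently of the other coins.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{th:rand}]
Since $0<\kappa_j<L$, the selection probabilities sum to at most $1$. While some residual is positive, the lowest rank with positive residual is selected with probability at least $\lambda\kappa_1=\Omega(1/N)$. Each selection adds a new box to a list, so the expected number of rounds is $O(N^2n)$.

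Put $\Delta_{u,j}=y_{u,j}-y_{u,j-1}$ and $\omega_j=L/\kappa_j$. These weights decrease with $j$. Sum \eqref{eq:follow} over the copies and use $\sum_j y_{u,j}=\sum_j(N-j+1)\Delta_{u,j}$. The cost $\mathrm{ALG}$ of the learner satisfies
\begin{align}
N\cdot\mathrm{ALG}
&\le\E\sum_{u,j}(\lambda+\chi_{u,j})\,y_{u,j}
=\lambda\,\E\sum_{u,j}(N-j+1+\kappa_j)\Delta_{u,j}\notag\\
&=\lambda L\,\E\sum_{u,j}\Delta_{u,j}
=\E\sum_{u,j}\chi_{u,j}\,\omega_j\,y_{u,j}.\label{eq:total}
\end{align}

We now bound the two terms in Lemma~\ref{lm:main}. For the first,
\[
\sum_j\omega_j=L\sum_{i=L-N}^{L-1}\frac1i\le L\ln\frac{L-1}{L-1-N}\le L\ln\frac{2+\sqrt2}{1+\sqrt2}=\frac{L\ln 2}{2}.
\]
For the second, $\psi(y,z)/y$ is nonincreasing in $y>0$. Hence
\begin{align*}
\E\Bigl[\sum_j\chi_{u,j}\,\omega_j\,\psi(y_{u,j},z_u)\Bigm|\G_u\Bigr]
&=\lambda L\sum_{j:\,y_{u,j}>0}\Delta_{u,j}\frac{\psi(y_{u,j},z_u)}{y_{u,j}}\\
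&\le\lambda L\int_0^\infty\frac{\psi(y,z_u)}{y}\,dy=(2\ln2)\,\lambda L\,z_u .
\end{align*}
Together with \eqref{eq:z} and \eqref{eq:total}, the lemma gives $N\cdot\mathrm{ALG}\le(2\ln2)L\,(Q^*+I^*)$. Finally, $L/N\le2+\sqrt2+2/N$.
\end{proof}

\section{Lower Bounds for Polynomial-Time Learners}\label{sec:lower}

\subsection{The Hard Instances}

We use the following form of Feige's theorem \cite{Feige}. It is stated, with additional properties, in \cite[Section~2]{KPV}.

\begin{theorem}[Hardness of Max $k$-Cover]\label{th:feige}
Fix $c_0,\epsilon>0$. Given a family of subsets of a universe $U$ and an integer $k$, it is NP-hard to distinguish the following two cases.
\begin{itemize}
\item YES: some $k$ of the sets cover $U$.
\item NO: any $\ell\le c_0k$ of the sets cover at most a fraction $1-(1-1/k)^\ell+\epsilon$ of $U$.
\end{itemize}
\end{theorem}

We may assume that the whole family covers $U$ and that $k$ exceeds any given constant, since the other inputs can be decided in polynomial time. For a fixed $\delta\in(0,1)$, take $c_0=\ln(1/\delta)$, $\epsilon=\delta/2$ and $k$ large. Then, in the NO case,
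\begin{equation}\label{eq:no}
\text{for every $\ell\ge0$, any $\ell$ sets miss at least a fraction $e^{-\ell/k}-\delta$ of $U$.}
\end{equation}

Fix constants $p\in[0,1)$ and $m\in\mathbb N$, and write
\[
a=1-p,\qquad C=(1+a)^{1+a}.
\]
The MSSC instance $H(p,m)$ consists of $m$ disjoint copies of the set system, which we call \emph{blocks}. Sets are boxes and elements are scenarios, with elements that lie in exactly the same sets merged. Fix rationals $w_i$ with
\[
i^{-1-a}\le w_i\le(1+1/m)\,i^{-1-a}.
\]
Each element of block $i$ has \emph{weight} $w_i/|U|$. Its probability is its weight divided by $W=\sum_i w_i$. The case $p=0$ corresponds to the construction in \cite{FLT}. The next lemma is proved in Appendix~\ref{app:residual}.

\begin{lemma}\label{lm:residual}
For all $p\in[0,1)$ and $\eta\in(0,1)$ there is an integer $D\ge2$ with the following property. Let $m>D^2$, and suppose \eqref{eq:no} holds with $\delta=\eta/(3m^2)$. If $\ell\ge 0$ and $x=D+\ell/k\le m/D$, then any $\ell$ queries in $H(p,m)$ leave uncovered a weight of at least $(1-\eta)(C/a)\,x^{-a}$.
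\end{lemma}

We always choose the constants in the order $\eta,D,m,\delta$, with $m$ a multiple of $D$.

\subsection{A Tight Lower Bound for Deterministic Learners}

\begin{theorem}\label{th:detlb}
Unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time learner for buying information for MSSC is $c$-competitive for a constant $c<5$. This holds even if every signal has price $1$.
\end{theorem}

For an MSSC instance, let $\opt_0$ be its optimal cost without signals, and let $\mu>0$ be the least probability of a scenario.

\begin{lemma}\label{lm:extract}
Let $\A$ be a deterministic polynomial-time learner that is $c$-competitive for unit prices, where $c\ge1$. Given an MSSC instance, we can compute a sequence of boxes of cost at most $(c-1)\opt_0+2$, in time polynomial in the size of the instance and $1/\mu$.
\end{lemma}

\begin{proof}
Number the scenarios by positive integers. Simulate $\A$, reporting every query as a failure, until its queries cover all scenarios. When it buys signal $t$, let $S_t$ be the set of scenarios not yet covered. Define $f_t(s)=0$ for $s\in S_t$, and let $f_t(s)$ be the number of $s$ otherwise. Give $\A$ the signal $0$ and the posterior $\D|_{S_t}$. This is the correct posterior because the sets $S_t$ are nested. Every signal that the simulation never buys is defined to be the number of $s$.

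This defines a fixed feedback sequence. With this feedback and any scenario $s$, the run of $\A$ agrees with the simulation until $s$ is covered. Some scenario survives until the last simulated step, and the cost of $\A$ is at most $cn$. So the simulation ends within $cn/\mu$ steps.

Let $Q$ be the MSSC cost of the simulated sequence of queries. Let $T(s)$ be the number of signals bought before $s$ is covered. The cost of $\A$ is $Q+\E T$. Signal $T(s)+1$ identifies $s$, so a prophet can buy until it sees a nonzero signal and then make one query. Thus $\opt\le\E T+2$. Also $\opt\le\opt_0$. Therefore
\[
Q\le c\cdot\opt-\E T\le(c-1)\opt+2\le(c-1)\opt_0+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:detlb}]
Choose $\eta$ with $4(1-\eta)>c-1$, and apply Lemma~\ref{lm:extract} to $H(0,m)$. Here $C=4$, $W\le4$ and $1/\mu=O(|U|)$.

In the YES case we can cover the blocks in order, using $k$ boxes for each. This gives $\opt_0\le(k/W)\sum_i iw_i$, so the computed sequence has cost at most
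\[
\frac kW\Bigl((c-1)(1+1/m)(1+\ln m)+8\Bigr).
\]
In the NO case, Lemma~\ref{lm:residual} shows that every sequence has cost at least
\[
\frac1W\sum_{\ell=0}^{k(m/D-D)}\frac{4(1-\eta)}{D+\ell/k}\ge\frac kW\cdot4(1-\eta)\ln\frac m{D^2}.
\]
For a large enough constant $m$, the second bound exceeds the first. The cost of the computed sequence then distinguishes the two cases of Theorem~\ref{th:feige}.
\end{proof}

\subsection{A Lower Bound for Randomized Learners}

The feedback in Lemma~\ref{lm:extract} is tailored to the learner's queries, and Theorem~\ref{th:rand} shows that random choices can evade it. Still, randomization cannot recover the ratio $4$.

\begin{theorem}\label{th:randlb}
Let $p\in(0,1)$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time learner for buying information for MSSC is $c$-competitive for a constant
\[
c<p^{-p}(2-p)^{2-p}.
\]
This holds even if every signal has price $1$. For $p=1/14$ the right-hand side is $4.285\ldots$
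\end{theorem}

The proof, in Appendix~\ref{app:randlb}, uses $H(p,m)$ with signals that are constant until a random time and then identify the scenario. The factor $(2-p)^{2-p}=C$ comes from the hardness of covering. The factor $p^{-p}$ comes from not knowing when the useful signal arrives.

\appendix

\section{Missing Proof in Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lm:main}]
Run the prophet on the true signals, but report every query as a failure, and stop when this history becomes impossible. Call the resulting sequence of queries $o_1,o_2,\dots$ its \emph{plan}. The true run agrees with the plan up to the first good box, which is $o_K$.

Let $k_u$ be the number of queries that the plan makes while its payment for signals is at most $\lambda u$. The ensemble holds all those signals in round $u$. So $k_u$ and $o_1,\dots,o_{k_u}$ are $\G_u$-measurable. Also $k_u$ is nondecreasing in $u$, and $K>k_u$ exactly when $\beta>\lambda u$. Writing
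\[
z_u(k)=\Pr(K>k\mid\G_u),
\]
we thus have $z_u(k_u)=z_u$.

Let $g_{u,j}$ be the amount by which a greedy box would reduce the residual of rank $j$ in round $u$. Let $k\le k_u$. If the list of this copy has no good box, then either $K>k$ or one of $o_1,\dots,o_k$ is good. Each of these $k$ boxes is a candidate for the greedy choice. A union bound gives
\begin{equation}\label{eq:greedy}
y_{u,j}\le z_u(k)+k\,g_{u,j}\qquad(0\le k\le k_u).
\end{equation}

\paragraph{The potential.}
For the analysis, keep an integer pointer $q_j$ for each rank $j$, initially $0$. In round $u$, between steps 2 and 3, update each pointer by the rule
\[
\text{while }q_j<k_u\text{ and }y_{u,j}\le2z_u(q_j),\text{ increase $q_j$ by one.}
\]
This preserves the order $q_1\ge\dots\ge q_N$. Indeed, suppose $q_j$ stops at the value $k$. Then either $k=k_u$, or $y_{u,j+1}\ge y_{u,j}>2z_u(k)$. In both cases $q_{j+1}$, which started at a value at most $k$, cannot pass $k$.

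At any moment, let $Y_1,\dots,Y_N$ be the residuals of the copies and $y_1\le\dots\le y_N$ their sorted values. Define
\begin{equation}\label{eq:potential}
\Phi=2\sum_j\omega_jq_jy_j=\min_{\pi}\;2\sum_j\omega_jq_jY_{\pi(j)},
\end{equation}
where $\pi$ ranges over permutations. The equality is the rearrangement inequality, which applies because $\omega_jq_j$ is nonincreasing in $j$. The potential starts at $0$, is nonnegative, and is bounded. It changes in three ways.

\paragraph{Buying signals.}
During step 1 the lists and pointers are fixed. Conditioned on everything the ensemble has seen before this step, each $Y_i$ is unchanged in expectation. By \eqref{eq:potential}, $\Phi$ is a concave function of $(Y_1,\dots,Y_N)$. By Jensen's inequality, $\Phi$ does not increase in expectation.

\paragraph{Advancing pointers.}
Fix $j$ and $k$, and let $T$ be the round in which $q_j$ moves from $k$ to $k+1$, with $T=\infty$ if it never does. This move adds $2\omega_jy_{T,j}\le4\omega_jz_T(k)$ to the first expression in \eqref{eq:potential}. Since $\{T=u\}\in\G_u$,
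\[
\E\bigl[z_T(k)\mathbf 1\{T<\infty\}\bigr]=\sum_u\Pr(K>k,\ T=u)\le\Pr(K>k).
\]
Summing over $k\ge0$ and over $j$, all pointer moves together add at most $4Q^*\sum_j\omega_j$ to $\Phi$ in expectation.

\paragraph{Adding a box.}
Suppose rank $j$ is selected in round $u$. Evaluate the minimum in \eqref{eq:potential} at the permutation that sorted the residuals before the box was added. This shows that the change $\Delta\Phi$ is at most $-2\omega_jq_jg_{u,j}$. By \eqref{eq:greedy}, we have $q_jg_{u,j}\ge\max\{0,\,y_{u,j}-z_u(q_j)\}$. Therefore
\[
\omega_jy_{u,j}+\Delta\Phi\le\omega_j\min\bigl\{y_{u,j},\ 2z_u(q_j)-y_{u,j}\bigr\}.
\]
If $q_j<k_u$, the pointer rule gives $y_{u,j}>2z_u(q_j)$, so the right-hand side is at most $0$. If $q_j=k_u$, then $z_u(q_j)=z_u$. In both cases,
\[
\omega_jy_{u,j}+\Delta\Phi\le\omega_j\,\psi(y_{u,j},z_u).
\]

Add the three estimates over the first $M$ rounds and discard the final potential, which is nonnegative. This proves the lemma with the sums restricted to $u\le M$. Monotone convergence as $M\to\infty$ completes the proof.
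\end{proof}

\section{Missing Proofs in Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lm:residual}}\label{app:residual}

\begin{proof}
Suppose $kx_i$ distinct boxes of block $i$ are queried, so that $\sum_ix_i\le x$. By \eqref{eq:no}, the uncovered weight is at least
\[
\sum_{i=1}^m i^{-1-a}e^{-x_i}-\delta m.
\]
Put $r=x/(1+a)$ and $\theta=r^{-1-a}$. Then $1\le D/2\le r\le m$. For $v>0$ define
\[
h(v)=\min_{\xi\ge0}\bigl(v^{-1-a}e^{-\xi}+\theta\xi\bigr)=
\begin{cases}
\theta\bigl(1+(1+a)\ln(r/v)\bigr),&v\le r,\\
v^{-1-a},&v\ge r.
\end{cases}
\]
This function is decreasing, and $\int_0^\infty h=(2+a+1/a)\,r^{-a}$. Since $\theta x=(1+a)r^{-a}$,
\begin{align*}
\sum_{i=1}^m i^{-1-a}e^{-x_i}
&\ge\sum_{i=1}^m h(i)-\theta x\ \ge\ \int_1^m h(v)\,dv-\theta x\\
&=\Bigl(1+\frac1a\Bigr)r^{-a}-\frac{2+a+(1+a)\ln r}{r}\,r^{-a}-\frac{m^{-a}}a .
\end{align*}
The first term equals $(C/a)x^{-a}$. Since $r\ge D/2$ and $m\ge Dx$, each of the other two terms is at most $\eta/3$ times the first, once $D$ is large enough in terms of $p$ and $\eta$. Finally,
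\[
\delta m=\frac{\eta}{3m}\le\frac\eta3\cdot\frac Ca\,x^{-a}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:randlb}}\label{app:randlb}

\begin{proof}
Let $\A$ be a $c$-competitive polynomial-time learner with $c<Cp^{-p}$. Choose $\eta$ with $c<(1-\eta)Cp^{-p}$, take $D$ from Lemma~\ref{lm:residual}, and consider $H(p,m)$. Terms written $O(1)$ below depend only on $p$ and $D$.

Draw $B\in\{1,\dots,m,\infty\}$ independently of the scenario, with $\Pr(B\ge j)=j^{-p}$ for $1\le j\le m+1$. Then
\begin{equation}\label{eq:tail}
\Pr(B>b)\ge(1+b)^{-p}\qquad\text{for all real }b\ge0.
\end{equation}
The feedback $\F_B$ has unit prices. Its signals with index less than $kB$ equal $0$, and all other signals identify the scenario. Write $\opt_B$ for the optimal cost under $\F_B$.

Simulate $\A$ with all signals equal to $0$ and all queries reported as failures, until its queries cover all scenarios. For a step $\sigma$ of this simulation, let $t_\sigma$ be the number of signals bought before it, and let $R_\sigma$ be the weight left uncovered before it. Define
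\[
V=\sum_\sigma R_\sigma\Pr(kB>t_\sigma).
\]
The randomness in $V$ comes only from the coins of $\A$. With the same coins, the true run under $\F_B$ performs step $\sigma$ whenever the scenario is still uncovered and $kB>t_\sigma$. Every step costs $1$. Competitiveness for each value of $B$ therefore gives
\begin{equation}\label{eq:comp}
\E V\le c\,W\,\E_B\opt_B .
\end{equation}
Each step contributes at least $m^{-2}(m+1)^{-p}/|U|$ to $V$. In particular, $V=\infty$ if the simulation never ends.

\paragraph{The NO case.}
Suppose the simulation ends. Represent the state after $\ell$ queries and $t$ purchases by the point $(x,v)=(D+\ell/k,\ 1+t/k)$, and join consecutive states by segments. By Lemma~\ref{lm:residual}, this monotone path reaches $x=m/D$. Let $\Gamma$ be its part from $(D,1)$ to the first such point. Each step has length $1/k$, and $x^{-a}v^{-p}$ decreases along the path. Lemma~\ref{lm:residual} and \eqref{eq:tail} give
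\[
V\ge k(1-\eta)\frac Ca\int_\Gamma x^{-a}v^{-p}\,(dx+dv).
\]
Since $a+p=1$,
\[
x^{-a}v^{-p}(dx+dv)=d\Bigl(\frac{(v/x)^a}{a}\Bigr)+\Bigl((v/x)^{-p}+(v/x)^{a}\Bigr)\frac{dx}x .
\]
The first term integrates to at least $-1/a$. For the second, the weighted AM--GM inequality gives, for all $\rho>0$,
\[
\rho^{-p}+\rho^a=a\cdot\frac{\rho^{-p}}a+p\cdot\frac{\rho^a}p\ge a^{-a}p^{-p}.
\]
So the integral is at least $a^{-a}p^{-p}\ln(m/D^2)-1/a$. Hence, for every outcome of the coins,
\begin{equation}\label{eq:Vno}
V\ge k\Bigl((1-\eta)\,Cp^{-p}a^{-1-a}\ln m-O(1)\Bigr).
\end{equation}

\paragraph{The YES case.}
For finite $B$, let $J=\lceil aB\rceil\le m$. The prophet can cover blocks $1,\dots,J$ in order, using $k$ queries for each. If all of them fail, it buys $kB$ signals and makes one more query. Thus
\begin{align*}
\frac Wk\,\opt_B
&\le\sum_{i\le J}iw_i+(J+B+1)\sum_{i>J}w_i\\
&\le\Bigl(1+\frac1m\Bigr)\Bigl(\frac{J^p}p+\frac{(J+B+1)J^{-a}}a\Bigr)\\
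&\le\Bigl(1+\frac1m\Bigr)\frac{a^{-1-a}}{p}\,B^p+O(1).
\end{align*}
The last step uses $aB\le J\le aB+1$ and the identity $a^p(1/p+1/a+1/a^2)=a^{-1-a}/p$.

For $j\le m$ we have $\Pr(B=j)\le p\,j^{-1-p}$. The event $B=\infty$ has probability $(m+1)^{-p}$, and covering all blocks in order shows that $(W/k)\opt_\infty\le2m^p/p$. Averaging over $B$ and using \eqref{eq:comp}, we obtain
\begin{equation}\label{eq:Vyes}
\E V\le c\,k\bigl(a^{-1-a}\ln m+O(1)\bigr).
\end{equation}

\paragraph{Distinguishing the cases.}
Fix $m$ large enough. By \eqref{eq:Vno}, \eqref{eq:Vyes} and the choice of $\eta$, there are rational constants $\tau>0$ and $\zeta\in(0,1)$ such that $V\ge k\tau$ always holds in the NO case, while $\E V\le(1-\zeta)k\tau$ in the YES case. In the YES case, Markov's inequality gives $V\le(1-\zeta/2)k\tau$ with probability at least $\zeta/2$.

Now that $m$ is a constant, a simulation with $V<k\tau$ has $O(k|U|)$ steps. Run the simulation for that many steps, and answer NO if it has not ended. Otherwise compute $V$ to additive error $\zeta k\tau/8$, and answer YES exactly when the estimate is below $(1-\zeta/4)k\tau$. This test never accepts a NO instance, and it accepts a YES instance with probability at least $\zeta/2$. Its expected running time is polynomial, so cutting it off after a suitable polynomial time loses at most $\zeta/4$ of that probability. Repeating the test a constant number of times and applying Theorem~\ref{th:feige} gives $\mathrm{NP}=\mathrm{RP}$.
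\end{proof}

\end{document}
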